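# A short proof of the localisation principle for one-scale H-measures

Claude

*Autonomous unpublished manuscript*

### Abstract

The localisation principle of Antonić, Erceg and Lazar constrains the one-scale H-measure of a sequence which solves linear differential systems containing a small parameter. We give a short proof of this principle in its full generality. The equation is used only at large frequencies, where it is divided by a weight that separates the scale of the equation from that of the measure. This yields a single identity, valid for every limiting ratio of the two scales, from which the principle follows by comparing two weights. The same computation covers varying coefficients and non-zero weak limits, and gives a necessary and sufficient condition for localisation.

**Keywords:** one-scale H-measure, H-measure, semiclassical measure, localisation principle

**Mathematics subject classification:** 35B27, 35S05, 46G10

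### Contents

1. Introduction
2. One-scale H-measures
3. Localisation principle
4. Some consequences

## 1. Introduction

### Overview

A sequence converging weakly in $\mathrm L^2$ on a bounded set can fail to converge strongly only if part of its energy escapes to ever higher frequencies. For the plane waves $e^{2\pi i\mathbf x\cdot\mathbf k/\delta_n}$, with $\delta_n\to0^+$, this escape has a direction $\mathbf k/|\mathbf k|$ and a rate $1/\delta_n$.

The direction is recorded by the *H-measures* of Tartar [8] and Gérard [3]. The rate is compared with a chosen length $\omega_n$ by the *semiclassical measures* of Gérard [4] and Lions and Paul [6], but these lose the direction when $\omega_n$ and $\delta_n$ are not comparable. Tartar's *one-scale H-measures* [9, Chapter 32], [10] retain both kinds of information.

A *localisation principle* turns differential relations satisfied by the sequence into an algebraic relation satisfied by its measure. For one-scale H-measures the first such result is [9, Lemma 32.7]. The general principle is due to Antonić, Erceg and Lazar [2, Theorem 10], who allow the scale $\varepsilon_n$ of the equation to be in any limiting ratio $c\in[0,\infty]$ to $\omega_n$. A counterpart in $\mathrm L^p$ was later developed in [1]. We have not been able to consult the text of [1], so our comparisons refer to [2].

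The proof in [2] first treats $\omega_n=\varepsilon_n$ with fixed coefficients, by establishing strong convergence of a weighted equation on the whole frequency space. This takes an equivalence of weights, a comparison with Sobolev norms, the Rellich theorem, and an equiintegrability lemma for changing the weight near the origin [2, Lemmas 6, 7 and 9, Theorem 8]. Varying coefficients are added next [2, Corollary 7], and the cases $c<\infty$ and $c=\infty$ are then reduced to this one by different rescalings. Non-zero weak limits need a further argument [2, Remark 8, Lemma 10].

Two changes make these intermediate results unnecessary.

a) We use the equation only for $|\xi|>R$, and let $R\to\infty$ after $n\to\infty$. The behaviour of the weight near the origin is then irrelevant, and all error terms are discarded for the same reason.

b) We divide by a product of two weights, one depending on $\varepsilon_n/\omega_n$ and the other on $\omega_n|\xi|$. The multiplier in each main term becomes a convergent number times a fixed test function, whatever the value of $c$.

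Several ingredients are borrowed. The Leibniz expansion and the test functions $\xi^\alpha/(|\xi|^l+|\xi|^m)$ appear in [2], and the first factor of our weight interpolates between the two rescalings used there. Expressing the norm of the right hand side through the measure is the method of the converse statement [2, Theorem 9], whose analogue for H-measures is classical (see [3] and [9, Lemma 28.18]). Neglecting bounded frequencies is also classical, and is done systematically by Panov [7, Section 2]. What we add is the combination of (a) and (b), and the identity it produces.

Section 2 contains the definition of one-scale H-measures. The whole proof of the principle is in Section 3, and uses no result of [2]. In Section 4 we derive the two companion theorems of [2], with weaker assumptions.

### Notation

The set $\Omega\subseteq\mathbf R^d$ is open, and functions compactly supported in $\Omega$ are extended by zero. The Fourier transform is $\hat{\mathsf u}(\xi)=\int e^{-2\pi i\mathbf x\cdot\xi}\mathsf u(\mathbf x)\,d\mathbf x$. For complex vectors we put $[\mathsf a\otimes\mathsf b]_{ij}=a_i\bar b_j$. Unless stated otherwise, sums over the multi-index $\alpha$ run over $l\le|\alpha|\le m$. The letter $C$ denotes constants independent of $n$ and $R$.

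## 2. One-scale H-measures

### Test functions

Polar coordinates identify $\mathbf R^d\setminus\{0\}$ with $(0,\infty)\times\mathrm S^{d-1}$. Its compactification

$$\mathrm K:=\mathrm K_{0,\infty}(\mathbf R^d)=[0,\infty]\times\mathrm S^{d-1}$$

has two boundary spheres, $\Sigma_0$ and $\Sigma_\infty$. In particular, $h(|\xi|)\,a(\xi/|\xi|)$ defines an element of $\mathrm C(\mathrm K)$ whenever $h\in\mathrm C([0,\infty])$ and $a\in\mathrm C(\mathrm S^{d-1})$.

### The definition

Let $\mathsf v_n\rightharpoonup0$ in $\mathrm L^2_{\rm loc}(\Omega;\mathbf C^r)$ and $\omega_n\to0^+$. A hermitian non-negative $r\times r$ matrix Radon measure $\boldsymbol\mu$ on $\Omega\times\mathrm K$ is the *one-scale H-measure* of $(\mathsf v_n)$, with characteristic length $(\omega_n)$, if for all $\varphi_1,\varphi_2\in\mathrm C_c(\Omega)$ and $\psi\in\mathrm C(\mathrm K)$

$$\lim_n\int_{\mathbf R^d}\bigl(\widehat{\varphi_1\mathsf v_n}\otimes\widehat{\varphi_2\mathsf v_n}\bigr)(\xi)\,\psi(\omega_n\xi)\,d\xi=\int_{\Omega\times\mathrm K}\varphi_1\bar\varphi_2\,\psi\,d\boldsymbol\mu^\top.\tag{2.1}$$

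This is the convention of [2], since $\bar{\boldsymbol\mu}=\boldsymbol\mu^\top$. Every such sequence has a subsequence admitting a one-scale H-measure ([9, Chapter 32], [2, Theorem 6]). We shall not use this fact, as the localisation principle concerns a measure which is already given.

By the Radon–Nikodým theorem we write $\boldsymbol\mu^\top=\mathbf M\nu$, where $\nu:=\operatorname{tr}\boldsymbol\mu$ and the matrix function $\mathbf M$ is hermitian and non-negative.

## 3. Localisation principle

Let $0\le l\le m$ be integers, and consider the systems

$$\sum_{l\le|\alpha|\le m}\varepsilon_n^{|\alpha|-l}\,\partial_\alpha(\mathbf A_n^\alpha\mathsf u_n)=\mathsf f_n\qquad\text{in }\Omega.\tag{3.1}$$

For the rest of the paper we assume that:

- $\varepsilon_n>0$, $\omega_n\to0^+$, and $c_n:=\varepsilon_n/\omega_n\to c\in[0,\infty]$;
- the coefficients $\mathbf A_n^\alpha\in\mathrm C(\Omega;\mathrm M_{q\times r}(\mathbf C))$ converge locally uniformly to $\mathbf A^\alpha$;
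- $\mathsf u_n\rightharpoonup\mathsf u$ in $\mathrm L^2_{\rm loc}(\Omega;\mathbf C^r)$, and $\boldsymbol\mu$ is the one-scale H-measure of $\mathsf v_n:=\mathsf u_n-\mathsf u$ with characteristic length $(\omega_n)$.

### A norm at infinity

For a sequence $(\mathsf g_n)$ of measurable functions on $\mathbf R^d$ we put

$$\mathrm T(\mathsf g_n):=\lim_{R\to\infty}\limsup_n\|\mathsf g_n\|_{\mathrm L^2(\{|\xi|>R\})}\in[0,\infty],$$

and call the sequence *negligible* if $\mathrm T(\mathsf g_n)=0$. By the triangle inequality, adding a negligible sequence does not change $\mathrm T$. Negligibility is preserved under multiplication by functions which are uniformly bounded outside a fixed ball. A sequence precompact in $\mathrm L^2(\mathbf R^d)$ is negligible, since for each $\delta>0$ it stays within $\delta$ of a finite subset of $\mathrm L^2(\mathbf R^d)$.

### A product weight

Put $\rho(t):=t^l+t^m$. For $l\le s\le m$ the function $h_s(t):=t^s/\rho(t)$ extends continuously to $[0,\infty]$, with values in $[0,1]$. Hence

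$$\psi^\alpha(\xi):=\frac{(2\pi i\xi)^\alpha}{\rho(|\xi|)}=h_{|\alpha|}(|\xi|)\Bigl(\frac{2\pi i\xi}{|\xi|}\Bigr)^\alpha$$

belongs to $\mathrm C(\mathrm K)$. We define the weight and the symbol by

$$w_n(\xi):=\varepsilon_n^{-l}\rho(c_n)\,\rho(\omega_n|\xi|),\qquad\mathbf p(\mathbf x,\xi):=\sum_\alpha h_{|\alpha|}(c)\,\psi^\alpha(\xi)\,\mathbf A^\alpha(\mathbf x).$$

As $\varepsilon_n=c_n\omega_n$, for $\xi\ne0$ and $l\le s,|\alpha|\le m$ we have

$$\frac{\varepsilon_n^{s-l}|\xi|^s}{w_n(\xi)}=h_s(c_n)\,h_s(\omega_n|\xi|)\le1,\qquad\frac{\varepsilon_n^{|\alpha|-l}(2\pi i\xi)^\alpha}{w_n(\xi)}=h_{|\alpha|}(c_n)\,\psi^\alpha(\omega_n\xi).\tag{3.2}$$

The next theorem makes no assumption on $\mathsf f_n$ other than (3.1).

**Theorem 1. (energy identity)** *For every $\varphi\in\mathrm C_c^\infty(\Omega)$*

$$\mathrm T\Bigl(\frac{\widehat{\varphi\mathsf f_n}}{w_n}\Bigr)^2=\int_{\Omega\times\mathrm K}|\varphi|^2\operatorname{tr}(\mathbf p\mathbf M\mathbf p^*)\,d\nu.\tag{3.3}$$

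*In particular, $\mathbf p\boldsymbol\mu^\top=\mathbf 0$ if and only if $(\widehat{\varphi\mathsf f_n}/w_n)$ is negligible for every such $\varphi$.*

Dem. **I.** For $\mathsf z\in\mathrm L^2_{\rm loc}(\Omega;\mathbf C^q)$, apply the distribution $\partial_\alpha\mathsf z$ to $\varphi(\mathbf x)e^{-2\pi i\mathbf x\cdot\xi}$. The Leibniz rule gives

$$\widehat{\varphi\,\partial_\alpha\mathsf z}=\sum_{\beta\le\alpha}(-1)^{|\beta|}\binom\alpha\beta(2\pi i\xi)^{\alpha-\beta}\,\widehat{(\partial_\beta\varphi)\mathsf z}.\tag{3.4}$$

Take $\mathsf z=\mathbf A_n^\alpha\mathsf u_n$, multiply by $\varepsilon_n^{|\alpha|-l}/w_n$ and sum over $\alpha$. By the inequality in (3.2),

$$\varepsilon_n^{|\alpha|-l}|\xi^{\alpha-\beta}|/w_n\le|\xi|^{-|\beta|},$$

while $(\partial_\beta\varphi)\mathbf A_n^\alpha\mathsf u_n$ is bounded in $\mathrm L^2$. By the Plancherel formula, each term with $\beta\ne0$ thus has norm at most $C/R$ on $\{|\xi|>R\}$ for $R\ge1$, and is negligible. Up to a negligible sequence, the second relation in (3.2) therefore gives

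$$\frac{\widehat{\varphi\mathsf f_n}}{w_n}=\sum_\alpha\psi^\alpha(\omega_n\xi)\,h_{|\alpha|}(c_n)\,\widehat{\varphi\mathbf A_n^\alpha\mathsf u_n}.$$

**II.** Let $\mathbf B^\alpha:=h_{|\alpha|}(c)\varphi\mathbf A^\alpha$. The difference $h_{|\alpha|}(c_n)\varphi\mathbf A_n^\alpha\mathsf u_n-\mathbf B^\alpha\mathsf v_n$ converges strongly in $\mathrm L^2$ to $\mathbf B^\alpha\mathsf u$, so its Fourier transform is negligible. As $\psi^\alpha$ is bounded,

$$\mathrm T\Bigl(\frac{\widehat{\varphi\mathsf f_n}}{w_n}\Bigr)=\mathrm T(\mathsf g_n),\qquad\text{where}\quad\mathsf g_n:=\sum_\alpha\psi^\alpha(\omega_n\xi)\,\widehat{\mathbf B^\alpha\mathsf v_n}.$$

**III.** Since $\mathsf v_n\rightharpoonup0$ and $\mathbf B^\alpha$ has compact support, the functions $\widehat{\mathbf B^\alpha\mathsf v_n}$ are uniformly bounded and tend to zero pointwise. By dominated convergence, $\mathsf g_n\to0$ in $\mathrm L^2$ of every ball, whence $\mathrm T(\mathsf g_n)=\limsup_n\|\mathsf g_n\|_{\mathrm L^2(\mathbf R^d)}$. Applying (2.1) entry by entry, with $\psi=\psi^\alpha\overline{\psi^\gamma}$, we get

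$$\lim_n\int_{\mathbf R^d}\mathsf g_n\otimes\mathsf g_n\,d\xi=\sum_{\alpha,\gamma}\int\psi^\alpha\overline{\psi^\gamma}\,\mathbf B^\alpha\mathbf M(\mathbf B^\gamma)^*\,d\nu=\int|\varphi|^2\,\mathbf p\mathbf M\mathbf p^*\,d\nu.$$

Taking the trace proves (3.3). The last assertion follows because $\operatorname{tr}(\mathbf p\mathbf M\mathbf p^*)$ is the squared Frobenius norm of $\mathbf p\mathbf M^{1/2}$, which vanishes exactly when $\mathbf p\mathbf M=\mathbf 0$.

**Q.E.D.**

**Remark 1.** Discarding bounded frequencies loses nothing on $\Sigma_0$. That sphere describes the frequencies $1\ll|\xi|\ll1/\omega_n$, and they are all kept, because $R$ is fixed while $n\to\infty$.

### The principle for $c\in[0,\infty]$

The condition on the right hand side in [2] is expressed through $k_n(\xi):=\sum_{s=l}^m\varepsilon_n^{s-l}|\xi|^s$, and reads

$$(\forall\,\varphi\in\mathrm C_c^\infty(\Omega))\qquad\frac{\widehat{\varphi\mathsf f_n}}{1+k_n}\longrightarrow0\quad\text{in }\mathrm L^2(\mathbf R^d;\mathbf C^q).\tag{3.5}$$

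**Theorem 2. (localisation principle)** *Suppose that (3.5) holds or, more generally, that the sequences in (3.5) are negligible (for instance, precompact in $\mathrm L^2$). Then*

$$\mathbf p_c\,\boldsymbol\mu^\top=\mathbf 0\qquad\text{on }\Omega\times\mathrm K,$$

*where*

$$\mathbf p_c(\mathbf x,\xi):=\begin{cases}\displaystyle\sum_{|\alpha|=l}(2\pi i)^l\frac{\xi^\alpha}{|\xi|^l+|\xi|^m}\mathbf A^\alpha(\mathbf x),&c=0,\\[3ex]\displaystyle\sum_{l\le|\alpha|\le m}(2\pi ic)^{|\alpha|}\frac{\xi^\alpha}{|\xi|^l+|\xi|^m}\mathbf A^\alpha(\mathbf x),&0<c<\infty,\\[3ex]\displaystyle\sum_{|\alpha|=m}(2\pi i)^m\frac{\xi^\alpha}{|\xi|^l+|\xi|^m}\mathbf A^\alpha(\mathbf x),&c=\infty.\end{cases}$$

Dem. For $|\xi|\ge1$ we have $k_n\ge1$, so summing the inequality in (3.2) over $s$ gives

$$1+k_n\le2k_n\le2(m-l+1)\,w_n.$$

Thus $(\widehat{\varphi\mathsf f_n}/w_n)$ is negligible, and $\mathbf p\boldsymbol\mu^\top=\mathbf 0$ by Theorem 1.

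It remains to note that $\mathbf p$ is a positive multiple of $\mathbf p_c$. For $0<c<\infty$ we have $\mathbf p=\mathbf p_c/\rho(c)$. For $c\in\{0,\infty\}$ and $l<m$ we have $\mathbf p=\mathbf p_c$, since $h_s(0)=\delta_{sl}$ and $h_s(\infty)=\delta_{sm}$. For $c\in\{0,\infty\}$ and $l=m$ we have $\mathbf p=\mathbf p_c/2$.

**Q.E.D.**

**Remark 2.** With $\mathsf u=0$ and condition (3.5), this is [2, Theorem 10], which for $\omega_n=\varepsilon_n$ contains [2, Theorem 8 and Corollary 7]. With arbitrary $\mathsf u$ and precompact sequences in (3.5), it contains [2, Remark 8].

## 4. Some consequences

### Scales bounded from below

For $l<m$ the symbol $\mathbf p_\infty$ vanishes on $\Sigma_0$. If $\varepsilon_n$ stays away from zero, the information on that sphere is recovered by applying Theorem 1 with $l=m$. The following is [2, Theorem 11], without the upper bound on $\varepsilon_n$.

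**Corollary 1.** *Under the assumptions of Theorem 2, let $\varepsilon_n\ge\varepsilon_0>0$. Then $\mathbf p_{pr}\boldsymbol\mu^\top=\mathbf 0$, where*

$$\mathbf p_{pr}(\mathbf x,\xi):=\sum_{|\alpha|=m}(2\pi i)^m\Bigl(\frac\xi{|\xi|}\Bigr)^\alpha\mathbf A^\alpha(\mathbf x).$$

Dem. Dividing (3.1) by $\varepsilon_n^{m-l}$ we obtain

$$\sum_{|\alpha|=m}\partial_\alpha(\mathbf A_n^\alpha\mathsf u_n)=\tilde{\mathsf f}_n:=\varepsilon_n^{l-m}\mathsf f_n-\sum_{l\le|\alpha|<m}\varepsilon_n^{|\alpha|-m}\partial_\alpha(\mathbf A_n^\alpha\mathsf u_n).$$

This system has the form (3.1) with $l=m$. Its weight is $4|\xi|^m$ and its symbol is $\mathbf p_{pr}/4$, so it suffices to show that $(\widehat{\varphi\tilde{\mathsf f}_n}/|\xi|^m)$ is negligible.

For $|\xi|\ge\max\{1,1/\varepsilon_0\}$ we have $1+k_n\le2(m-l+1)\varepsilon_n^{m-l}|\xi|^m$, so the contribution of $\mathsf f_n$ is negligible. In the other terms the factors $\varepsilon_n^{|\alpha|-m}$ are bounded and $|\alpha|<m$. By (3.4), their contributions have norm at most $C/R$ on $\{|\xi|>R\}$ for $R\ge1$.

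**Q.E.D.**

### Necessity of the condition

When the two scales are comparable, so are the weights $w_n$ and $k_n$. This gives the converse, proved in [2, Theorem 9] for $\omega_n=\varepsilon_n$ and fixed coefficients.

**Corollary 2.** *If $\mathsf u=0$, $0<c<\infty$ and $\mathbf p_c\boldsymbol\mu^\top=\mathbf 0$, then (3.5) holds.*

Dem. From $\rho(ab)\le\rho(a)\rho(b)$ we get

$$w_n\le\rho(c_n)\rho(1/c_n)\,\varepsilon_n^{-l}\rho(\varepsilon_n|\xi|)\le Ck_n.$$

By Theorem 1 the sequences in (3.5) are therefore negligible, and it remains to show that they tend to zero in $\mathrm L^2$ of every ball. The Fourier transforms of $(\partial_\beta\varphi)\mathbf A_n^\alpha\mathsf u_n$ are uniformly bounded and tend to zero pointwise, while $\varepsilon_n=c_n\omega_n$ is bounded. The claim follows from (3.4) by dominated convergence.

**Q.E.D.**

For $c\in\{0,\infty\}$ condition (3.5) is no longer necessary, so the condition in Theorem 1 is strictly weaker.

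**Example 1.** Take $\Omega=\mathbf R$, $q=r=1$, $l=0$, $m=1$, $A^0_n=1$ and $A^1_n=0$, so that $f_n=u_n$. Let $u_n(x):=e^{2\pi ix/\varepsilon_n}$ with $\varepsilon_n\to0^+$. Then $\widehat{\varphi u_n}(\xi)=\hat\varphi(\xi-1/\varepsilon_n)$, and by dominated convergence

$$\Bigl\|\frac{\widehat{\varphi f_n}}{1+k_n}\Bigr\|_{\mathrm L^2}\longrightarrow\frac13\|\varphi\|_{\mathrm L^2}.$$

Thus (3.5) fails. For $\omega_n=\sqrt{\varepsilon_n}$ we have $c=0$, and the measure is carried by $\Omega\times\Sigma_\infty$, where $p_0=1/(1+|\xi|)$ vanishes. For $\omega_n=\varepsilon_n^2$ we have $c=\infty$ and $p_\infty\equiv0$. In both cases $p_c\mu=0$.

### Concluding remarks

Theorem 2 and Corollary 1 supply the forms of the principle on which the applications in [2, Section 5] rest. These are the localisation principles for H-measures and semiclassical measures, and compactness by compensation with a characteristic length.

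Identity (3.3) also applies when the right hand side is not negligible. Together with the inequality in the proof of Theorem 2, it shows that for arbitrary $\mathsf f_n$ in (3.1)

$$\int_{\Omega\times\mathrm K}|\varphi|^2\operatorname{tr}(\mathbf p\mathbf M\mathbf p^*)\,d\nu\le4(m-l+1)^2\,\limsup_n\Bigl\|\frac{\widehat{\varphi\mathsf f_n}}{1+k_n}\Bigr\|_{\mathrm L^2}^2.$$

The constant does not depend on the coefficients, on $\varphi$, or on the ratio of the two scales.
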